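\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfl}{\mathfrak{l}}
\newcommand{\mfb}{\mathfrak{b}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Counting $S_n$-Extensions by Their Ramified Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R45 (primary), 11R32, 11G32, 33C05 (secondary)}
\keywords{Counting number fields; Malle's conjecture; Belyi maps; Hypergeometric equations}

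\begin{document}

\begin{abstract}
A number field $K$ is expected to have $X^{1+o(1)}$ Galois extensions with group $S_n$ for which the product of the ramified primes has norm at most $X$. The lower bounds in the literature have exponents that tend to $1/2$ as $n$ grows. We prove a lower bound of order $X^{5/6}$ for every $K$ and every $n\geq 7$ congruent to $3$, $6$, $7$ or $10$ modulo $12$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and $G$ a nontrivial finite group. Write $N_K(G,X)$ for the number of Galois extensions $L/K$ with group $G$, inside a fixed algebraic closure, such that the product of the finite primes of $K$ ramified in $L$ has norm at most $X$. This ordering belongs to the family of orderings introduced by Ellenberg and Venkatesh \cite{ev1}, and Wood \cite{wood} showed that for abelian $G$ it behaves better than the discriminant. The corresponding form of Malle's conjecture predicts that $N_K(G,X)=X^{1+o(1)}$; see \cite{kp} for a discussion, including the power of $\log X$. We study the lower bound for symmetric groups: how many $S_n$-extensions can one produce?

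For $n\leq 5$ the counts by discriminant give $N_K(S_n,X)\gg X$ \cite{bsw1}, and Shankar and Thorne \cite{st} obtained an asymptotic for $N_\QQ(S_3,X)$. For general $n$, the best bounds we know of in the literature also come from counting by discriminant. Ellenberg and Venkatesh \cite{ev2} obtained the exponent $1/2+1/n^2$. Over $\QQ$, Bhargava, Shankar and Wang \cite{bsw2} raised it to $1/2+1/(n-1)$, and Patil \cite{patil} increased it slightly further. All of these exponents tend to $1/2$. In one third of all degrees, we obtain a larger exponent that does not depend on $n$.

\begin{theorem}\label{mainthm}
Let $K$ be a number field, and let $n\geq 7$ satisfy $n\equiv 3,6,7$ or $10 \pmod{12}$. Then, as $X\to\infty$,
\[
	N_K(S_n,X)\gg_{K,n} X^{5/6}.
\]
\end{theorem}

This falls short of the conjectured exponent $1$, and we prove nothing in the other degrees.

Here is the idea over $\QQ$. Take a cover of the line branched at $0,1,\infty$, and specialize it at
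\[
	t=\frac{u^3}{u^3-v^2},\qquad\text{so that}\qquad t-1=\frac{v^2}{u^3-v^2}.
\]
If the inertia at $0$ has order $3$ and the inertia at $1$ has order $2$, then the primes dividing $uv$ cause no ramification. Apart from finitely many primes, only the divisors of $u^3-v^2$ ramify, and this polynomial takes $\gg X^{5/6}$ squarefree values up to $X$. The difficulty is to find such a cover with group $S_n$ that is defined over $\QQ$. We obtain one from a hypergeometric equation with tetrahedral monodromy and one large exponent. Theorem~\ref{mainthm} is the combination of the next two statements.

\begin{theorem}\label{coverthm}
For $n$ as in Theorem~\ref{mainthm}, there is a rational function $\phi_n\in\QQ(x)$ of degree $n$ such that:
\begin{enumerate}
\item $\phi_n$ is unramified outside the fibers over $0,1,\infty$;
\item its multiplicities divide $3$ in the fiber over $0$, and divide $2$ in the fiber over $1$;
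\item its monodromy group over $\CC$ is $S_n$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{countthm}
Let $E/K(T)$ be a Galois extension with group $G\neq 1$ in which $K$ is algebraically closed. Suppose that it is unramified outside $0,1,\infty$, and that its ramification indices at $0$ and $1$ divide $3$ and $2$ respectively. Then $N_K(G,X)\gg_E X^{5/6}$. This bound is attained by specializations of $E$, no two of which have the same set of ramified primes.
\end{theorem}

Indeed, by (3) the splitting field of $\phi_n(x)-T$ has group $S_n$ over both $K(T)$ and $\CC(T)$. By (1) and (2) it satisfies the remaining hypotheses of Theorem~\ref{countthm}. That theorem also applies to the Monster, through Thompson's realization with inertia of orders $2$, $3$ and $29$ \cite{thompson}.

Several of the ingredients are classical. The maps we use are the pull-back maps of Klein \cite{klein}; see Baldassarri and Dwork \cite{bd} for their theory and Vid\=unas \cite{vid2} for computations in small degree. What we add is the choice of exponents, the determination of the monodromy group, and the application to counting. Three-point covers with inertia of orders $2$ and $3$ and with alternating or symmetric monodromy also arise from Markoff triples, in a sparse set of degrees \cite{bbcl}. Removing ramification by specializing at perfect powers is an old device, used for example by Yamamoto \cite{yam} and K\"onig \cite{konig}. Specializations were counted by discriminant by D\`ebes \cite{debes}. The exponent $5/6$ has the same origin as in the count of elliptic curves by Fouvry, Nair and Tenenbaum \cite{fnt}.

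\section{Construction of $\phi_n$}

Let $\Gamma\subset\PGL_2(\CC)$ be a tetrahedral group, of order $12$. Let $J\colon\PP^1\to\PP^1$ be the quotient by $\Gamma$, normalized to have ramification index $k(t)$ over $t$, where
\[
	k(0)=k(\infty)=3,\qquad k(1)=2,\qquad k(t)=1\text{ otherwise}.
\]
The normalizer of $\Gamma$ in $\PGL_2(\CC)$ is an octahedral group. Any element $g$ of the normalizer outside $\Gamma$ exchanges the two $\Gamma$-orbits of size $4$ and preserves the orbit of size $6$, so $J\circ g=1/J$.

For a nonconstant $\psi\in\CC(x)$, let $m_\psi(x)$ be the multiplicity of $\psi$ at $x\in\PP^1$, and define the \emph{exponent}
\[
	e_\psi(x)=\frac{m_\psi(x)}{k(\psi(x))}.
\]
Since $\sum_t(1-1/k(t))=11/6$, the Riemann--Hurwitz formula reads
\begin{equation}\label{rh}
	\sum_{x\in\PP^1}(e_\psi(x)-1)=\frac{\deg\psi}{6}-2.
\end{equation}

Call a triple $(e_0,e_1,e_\infty)$ of positive rational numbers \emph{tetrahedral} if, up to order, it has one of the forms
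\[
	\left(\pm\tfrac12+a_1,\ \pm\tfrac13+a_2,\ \pm\tfrac13+a_3\right),\qquad
	\left(\pm\tfrac23+a_1,\ \pm\tfrac13+a_2,\ \pm\tfrac13+a_3\right),
\]
with independent signs and with integers $a_i$ of even sum. Let $s$ be the ratio of two independent solutions of a hypergeometric equation with exponent differences $e_0,e_1,e_\infty$ at $0,1,\infty$. It is a multivalued, locally injective meromorphic function on $\PP^1\setminus\{0,1,\infty\}$. Near $i\in\{0,1,\infty\}$ it is a M\"obius transform of $z^{e_i}$, for a suitable local coordinate $z$. By Schwarz's classification (types II and III in \cite{schwarz}; see also \cite[\S1]{vid1}), if the triple is tetrahedral then the monodromy group of $s$ is conjugate to $\Gamma$.

The following lemma is a case of Klein's theorem. We include the proof because we need the field of definition.

\begin{lemma}\label{kleinlemma}
Let $(e_0,e_1,e_\infty)$ be a tetrahedral triple in which $e_\infty$ has denominator $3$. There is a unique $\phi\in\CC(x)$ such that $\phi(\infty)=\infty$, $e_\phi(i)=e_i$ for $i\in\{0,1,\infty\}$, and $e_\phi=1$ elsewhere. It lies in $\QQ(x)$, has degree $6(e_0+e_1+e_\infty-1)$, and is branched only over $0,1,\infty$. For $i\in\{0,1,\infty\}$, the numerator of $e_i$ is $m_\phi(i)$ and the denominator is $k(\phi(i))$.
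\end{lemma}

\begin{proof}
Choose $s$ with monodromy group exactly $\Gamma$, and set $\phi=J\circ s$. This function is single-valued and has a limit in $\PP^1$ at each of $0,1,\infty$, so it is rational. Where $s$ is locally injective we have $m_\phi=k\circ\phi$, and at $i$ we have $m_\phi(i)=k(\phi(i))e_i$. Thus $\phi$ has the required exponents.

The $e_i$ are not integers and $k\leq3$, which gives the statement about numerators and denominators. If $k(\phi(x))=1$ then $m_\phi(x)=e_\phi(x)$ is an integer, hence equals $1$; so $\phi$ is branched only over $0,1,\infty$. The degree is given by \eqref{rh}. Finally $\phi(\infty)\in\{0,\infty\}$, and $1/\phi$ has the same exponents as $\phi$, so we may arrange that $\phi(\infty)=\infty$.

Suppose that $\psi$ has the same exponents as $\phi$. The branches $\tilde s$ of $J^{-1}\circ\psi$ are then meromorphic and locally injective on $\PP^1\setminus\{0,1,\infty\}$, have monodromy in $\Gamma$, and are M\"obius transforms of $z^{e_i}$ near $i$. Hence the Schwarzian derivatives of $s$ and $\tilde s$ are rational quadratic differentials, regular outside $\{0,1,\infty\}$, and both have leading term $\frac{1-e_i^2}{2}z^{-2}\,dz^2$ at $i$. Their difference has at most three poles, all simple. A nonzero quadratic differential on $\PP^1$ has at least four poles counted with multiplicity, so the difference vanishes.

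It follows that $\tilde s=g\circ s$ for some $g\in\PGL_2(\CC)$. Comparing monodromy groups gives $g\Gamma g^{-1}\subseteq\Gamma$, so $g$ normalizes $\Gamma$ and $\psi\in\{\phi,1/\phi\}$. The condition $\psi(\infty)=\infty$ forces $\psi=\phi$.

The conditions characterizing $\phi$ are invariant under $\Aut(\CC)$. By uniqueness $\phi$ is fixed by $\Aut(\CC)$, and so it lies in $\QQ(x)$.
\end{proof}

\begin{lemma}\label{primlemma}
In Lemma~\ref{kleinlemma}, suppose that $e_0,e_1,e_\infty$ are distinct and that their numerators are pairwise coprime. Then the monodromy group of $\phi$ is primitive.
\end{lemma}

\begin{proof}
If it is not, then by L\"uroth's theorem $\phi=\psi\circ\chi$ with $\psi,\chi\in\CC(x)$, where $\deg\psi\geq2$ and $r=\deg\chi\geq2$. We have
\[
	e_\phi(x)=m_\chi(x)\,e_\psi(\chi(x)).
\]
Call the points $0,1,\infty$ of the source of $\chi$ \emph{special}, and let $\Sigma=\{y: e_\psi(y)\neq1\}$.

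If $e_\psi(y)$ is an integer, then $e_\phi$ is an integer at each point over $y$. These points are therefore not special, $e_\psi(y)=1$, and $\chi$ is unramified over $y$. So $\Sigma$ contains the branch points of $\chi$ and the images of the special points. Moreover, for $y\in\Sigma$ the number $e_\psi(y)$ has numerator $m_\psi(y)$ and denominator $k_y=k(\psi(y))\in\{2,3\}$. A special point over $y$ has exponent with denominator $k_y$, and at most one special point has denominator $2$.

Riemann--Hurwitz for $\chi$ gives
\begin{equation}\label{rhchi}
	\sum_{y\in\Sigma}\bigl(r-\#\chi^{-1}(y)\bigr)=2r-2.
\end{equation}
If $\#\Sigma\leq2$, this gives $\#\chi^{-1}(\Sigma)\leq2$, which is impossible as there are three special points. Hence $\#\Sigma\geq3$. Call $y\in\Sigma$ \emph{small} if $m_\psi(y)=1$, and \emph{large} otherwise.

Suppose first that all points of $\Sigma$ are small. At least one has $k_y=3$, so \eqref{rh} gives
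\[
	\deg\psi\leq 6\left(2-\tfrac23-\tfrac12-\tfrac12\right)=2,
\]
with equality only if exactly one $y\in\Sigma$ has $k_y=3$. But if $\deg\psi=2$, then every zero and every pole of $\psi$ lies in $\Sigma$ and has $k_y=3$. This is a contradiction.

So there is a large point $y$. If $x$ lies over $y$, then $m_\psi(y)$ divides $m_\phi(x)$. If $x$ were not special we would have $m_\phi(x)=k_y$, which is coprime to $m_\psi(y)>1$. Thus all points over $y$ are special. Their numerators are pairwise coprime and divisible by $m_\psi(y)$, so there is only one such point $x$. Then $m_\chi(x)=r$, and $r$ divides the numerator of $e_\phi(x)$. By coprimality again, there is no other large point. Hence the large point contributes $r-1$ to \eqref{rhchi}, and the small points contribute the remaining $r-1$.

Let $y$ be small, with $j_y$ special points over it. The other points over $y$ have $m_\chi=k_y$. So $\#\chi^{-1}(y)\leq j_y+(r-j_y)/k_y$, with equality only if $\chi$ is unramified at the special points over $y$. There are at least two small points, their $j_y$ sum to $2$, and at least one of them has $k_y=3$. Therefore
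\[
	r-1\ \geq\ \sum_{y\text{ small}}\Bigl(1-\frac1{k_y}\Bigr)(r-j_y)\ \geq\ \frac76\,r-\frac43 .
\]
This forces $r=2$, with equality throughout. In that case both special points over small points have denominator $3$ and are unramified for $\chi$. Both then have exponent $1/3$, although the exponents are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coverthm}]
Choose a triple from the following table.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
	n \bmod 12 & (e_0,e_1,e_\infty) & b & b\bmod 6\\ \hline
	3\text{ or }7 & (\frac13,\frac12,\frac b3) & (n+1)/2 & 2\text{ or }4\\
	10 & (\frac13,\frac23,\frac b3) & n/2 & 5\\
	6 & (\frac13,\frac43,\frac b3) & (n-4)/2 & 1
\end{array}
\]
Each triple is tetrahedral. In the first row, $3\nmid b$, and the parity of $a_1+a_2+a_3$ can be corrected by writing $\frac12=-\frac12+1$. In the other rows, $b/3$ differs from $\pm\frac13$ by an even integer, and $\frac43=-\frac23+2$. Since $n\geq7$, we have $b\geq4$, $b\geq5$ and $b\geq7$ in the three rows. So the exponents are distinct and their numerators are pairwise coprime.

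Let $\phi_n\in\QQ(x)$ be the function given by Lemma~\ref{kleinlemma}. Its degree is $2b-1$, $2b$ or $2b+4$ in the three rows, which is $n$ in each case. It satisfies (1).

In the second and third rows we claim that $\phi_n(1)=\infty$. The multiplicities in the fiber over $\infty$ sum to $n$, and they equal $3$ except at $x=0,1,\infty$. If $\phi_n(1)\neq\infty$, we would get $n\equiv b$ or $n\equiv b+1\pmod 3$. This fails in both rows, since $(n,b)\equiv(1,2)$ and $(0,1)\pmod 3$ respectively.

Now consider the fibers over $0$ and $1$. A point other than $x=0,1,\infty$ in these fibers has multiplicity $3$ or $2$ respectively. The only other points that can occur in them are $x=0$ and, in the first row, $x=1$; these have multiplicity $1$. This proves (2).

Let $\sigma\in S_n$ be the local monodromy over $\infty$. In the first row, $\sigma$ consists of a $b$-cycle, some $3$-cycles, and at most one fixed point. So $\sigma^3$ is a $b$-cycle; its length is even, and it fixes $(n-1)/2\geq3$ points. In the second and third rows, $\sigma$ consists of a $b$-cycle, an $a$-cycle with $a=2$ or $a=4$, some $3$-cycles, and at most one fixed point. Here $b$ is odd, so $\sigma^{3b}$ is an $a$-cycle, and it fixes at least $3$ points.

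The monodromy group is primitive by Lemma~\ref{primlemma}. By a theorem of Jones \cite[Corollary 1.3]{jones}, a primitive subgroup of $S_n$ containing a cycle with at least three fixed points contains $A_n$. Our cycle is an odd permutation, so the group is $S_n$.
\end{proof}

For example, $\phi_7=x(256x^2-448x+189)^3/\bigl(27(27-28x)^3\bigr)$, as one sees from the identity
\[
	x(256x^2-448x+189)^3+(1-x)(4096x^3-8704x^2+5400x-729)^2=27(27-28x)^3 .
\]

\section{Proof of Theorem~\ref{countthm}}

Let $d=[K:\QQ]$. For $t\in K\setminus\{0,1\}$, let $E_t/K$ be the specialization of $E$ at $t$. Its Galois group is a subgroup of $G$, well defined up to conjugacy. Choose inertia generators $g_0,g_1,g_\infty$ at $0,1,\infty$ that generate $G$ and satisfy $g_0g_1g_\infty=1$. By hypothesis $g_0^3=g_1^2=1$. If $g_\infty$ were trivial, then $g_0=g_1^{-1}$ would be trivial too, and so would $G$. Hence $g_\infty\neq1$.

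We use two standard facts about specializations. The first is Beckmann's theorem \cite[Proposition 4.2]{beck}, in the form given in \cite[\S2.2.3]{leg}. The second is the Chebotarev theorem for the reduction of $E$ modulo a prime of large norm; see \cite{eke}.

\begin{lemma}\label{speclemma}
There is a finite set $S$ of primes of $K$ such that the following hold for each $\mfp\notin S$.
\begin{enumerate}
\item Let $t\in K\setminus\{0,1\}$. If $t$ and $t-1$ are units at $\mfp$, then $\mfp$ is unramified in $E_t$. If $t$, $t-1$ or $1/t$ has valuation $j>0$ at $\mfp$, then the inertia group of $E_t/K$ at $\mfp$ is generated by a conjugate of $g_0^j$, $g_1^j$ or $g_\infty^j$ respectively.
\item For each conjugacy class $C$ of $G$ there is $\tau\in(\cO_K/\mfp)\setminus\{0,1\}$ such that, whenever $t\in K$ is integral at $\mfp$ and reduces to $\tau$, the Frobenius elements of $E_t/K$ at $\mfp$ lie in $C$.
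\end{enumerate}
\end{lemma}

Next we count squarefree values of $u^3-v^2$. For $a\in K\otimes\mathbb{R}$, let $\|a\|$ be the maximum of $|\iota(a)|$ over the embeddings $\iota\colon K\to\CC$. For large $U$, put $V=U^{3/2}/2$ and
\[
	\cB=\{(u,v)\in\cO_K^2:\ \|u-2U\|\leq U,\ \|v\|\leq V\}.
\]
Then $\#\cB\asymp(UV)^d\asymp U^{5d/2}$. For $(u,v)\in\cB$ and every $\iota$ we have $U\leq|\iota(u)|\leq 3U$, and so
\begin{equation}\label{size}
	\tfrac34U^3\leq|\iota(u^3-v^2)|\leq28U^3 .
\end{equation}

\begin{lemma}\label{sievelemma}
Let $S'$ be a finite set of primes of $K$ containing those above $2$. For each $\mfp\in S'$, fix a class in $(\cO_K/\mfp)^2$ on which $u^3-v^2$ does not vanish. As $(u,v)$ runs over the elements of $\cB$ in these classes, $u^3-v^2$ generates $\gg U^{5d/2}$ distinct squarefree ideals.
\end{lemma}

\begin{proof}
Write $D=u^3-v^2$, and let $\cA$ be the set of pairs in $\cB$ that lie in the given classes and for which $(D)$ is squarefree. We first show that $\#\cA\gg U^{5d/2}$.

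Let $\mfp\notin S'$ have norm $q$. If $\mfp^2\mid D$, then either $\mfp$ divides both $u$ and $v$, or $\mfp\nmid u$ and $v$ lies in one of at most two classes modulo $\mfp^2$ determined by $u$. So $\mfp^2\mid D$ for a proportion at most $3/q^2<1$ of the pairs modulo $\mfp^2$. The product $\prod_{\mfp\notin S'}(1-3/\Nm(\mfp)^2)$ is positive. Hence there is $\delta>0$ with the following property. For every fixed $z$, at least $(\delta+o(1))\#\cB$ pairs of $\cB$ lie in the given classes and satisfy $\mfp^2\nmid D$ for all $\mfp$ of norm at most $z$.

It remains to treat the primes $\mfp\notin S'$ of norm greater than $z$. Distinct elements of a coset of a nonzero ideal $\mfb$ are at distance at least $\Nm(\mfb)^{1/d}$ from each other. So a ball of radius $R$ contains $O(R^d/\Nm(\mfb)+1)$ elements of the coset. If $\mfp$ divides $u$ and $v$, then $\Nm(\mfp)\leq(3U)^d$, and the number of pairs arising in this way is
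\[
	\ll\sum_{\Nm(\mfp)>z}\frac{U^d}{\Nm(\mfp)}\cdot\frac{V^d}{\Nm(\mfp)}\ll\frac{(UV)^d}{z}.
\]
If $\mfp\nmid u$ and $\mfp^2\mid D$, then $\Nm(\mfp)\leq cV^d$ by \eqref{size}, for a constant $c$. Fixing $u$ and counting $v$, we find that the number of such pairs is
\[
	\ll U^d\sum_{z<\Nm(\mfp)\leq cV^d}\Bigl(\frac{V^d}{\Nm(\mfp)^2}+1\Bigr)\ll(UV)^d\Bigl(\frac1z+\frac1{\log V}\Bigr).
\]
The implied constants do not depend on $z$. Taking $z$ large but fixed gives $\#\cA\gg U^{5d/2}$.

Now we count the elements $((u,v),(u',v'))$ of $\cA^2$ with the same value of $D$. If $u^3=u'^3$ then $v'=\pm v$, which gives at most $6\#\cA$ of them. Otherwise
\[
	(v-v')(v+v')=u^3-u'^3\neq0 .
\]
Given $u$ and $u'$, the divisor bound leaves $O_\varepsilon(U^\varepsilon)$ possibilities for the ideal $(v-v')$. By Dirichlet's unit theorem, each such ideal has $O((\log U)^d)$ generators $a$ with $\|a\|\leq2V$. The element $v-v'$ then determines $v+v'$, and hence $v$ and $v'$. The total is therefore at most $6\#\cA+O_\varepsilon(U^{2d+\varepsilon})\ll\#\cA$.

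By the Cauchy--Schwarz inequality, $D$ takes $\gg\#\cA$ distinct values on $\cA$. If two values generate the same ideal, then by \eqref{size} their ratio is a unit whose conjugates are bounded independently of $U$. There are finitely many such units, and the lemma follows.
\end{proof}

We can now finish the proof. Enlarge the set $S$ of Lemma~\ref{speclemma} so that it contains the primes above $2$. Choose distinct primes $\mfl_C\notin S$, one for each conjugacy class $C$ of $G$, and let $\tau_C\in\cO_K/\mfl_C$ be given by Lemma~\ref{speclemma}(2). Put $c_C=1-\tau_C^{-1}$, so that $c_C\neq0,1$. Apply Lemma~\ref{sievelemma} with the conditions
\[
	(u,v)\equiv(1,0)\pmod{\mfp}\quad\text{for }\mfp\in S,\qquad (u,v)\equiv(c_C,c_C^2)\pmod{\mfl_C}\quad\text{for each }C.
\]
These are allowed, since $D=u^3-v^2$ reduces to $1$ and to $c_C^3(1-c_C)$ respectively. Take a pair $(u,v)\in\cB$ that satisfies them and has $(D)$ squarefree, and set $t=u^3/D$.

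Modulo $\mfl_C$ we have $t\equiv1/(1-c_C)=\tau_C$. So $t\neq0,1$, and $\Gal(E_t/K)$ meets every conjugacy class of $G$. By Jordan's lemma no proper subgroup of a finite group does so. Thus $\Gal(E_t/K)=G$.

Let $\mfp\notin S$. It cannot divide both $u$ and $v$, because $\mfp^2\nmid D$. So it divides at most one of $u,v,D$. We apply Lemma~\ref{speclemma}(1), using $t=u^3/D$ and $t-1=v^2/D$.
\begin{itemize}
\item If $\mfp\nmid uvD$, then $\mfp$ is unramified in $E_t$.
\item If $\mfp\mid u$, then the valuation of $t$ is a positive multiple of $3$. Since $g_0^3=1$, the prime $\mfp$ is unramified.
\item If $\mfp\mid v$, then the valuation of $t-1$ is positive and even. Since $g_1^2=1$, the prime $\mfp$ is unramified.
\item If $\mfp\mid D$, then $1/t$ has valuation $1$. Since $g_\infty\neq1$, the prime $\mfp$ is ramified.
\end{itemize}
As $D$ is coprime to $S$, the product of the primes outside $S$ that ramify in $E_t$ is exactly $(D)$. Distinct ideals $(D)$ therefore give extensions with distinct sets of ramified primes. By \eqref{size}, the product of all the ramified primes has norm at most
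\[
	X=(28U^3)^d\prod_{\mfp\in S}\Nm(\mfp).
\]
Every large $X$ has this form, and Lemma~\ref{sievelemma} supplies $\gg U^{5d/2}\gg X^{5/6}$ such extensions. \qed

\end{document}
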